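\documentclass[12pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}

\title[Analytic relations relative to a covariance map]{Analytic relations
relative to a covariance map $\eta$:\\ a short proof by resolvents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\C{\mathbb{C}}
\def\B{\mathbb{B}}
\def\A{\mathcal{A}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\J{\mathcal{J}}
\def\N{\mathcal{N}}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{abstract}
We give a short proof of Dabrowski's theorem that $\eta$-variables having
conjugate variables relative to a covariance map $\eta$ annihilate no non-zero
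analytic function relative to $\eta$. We write the function as a coefficient of
a resolvent, and one integration by parts gives an invariant projection which
kills all its homogeneous terms. The underlying results on Haagerup tensor
products, including the equality of extended and weak-* module products of
finite von Neumann algebras, are derived from one elementary inequality. We
also show that a kernel inclusion for the universal algebra, stated together
with the theorem, is false, and we identify the obstruction.
\end{abstract}

\maketitle

\section*{Introduction}

Conjugate variables, defined by Voiculescu in \cite{Vo5}, are the free
counterpart of the score function and the basis of free Fisher information. A
self-adjoint tuple which admits them is expected to resemble a free
semicircular family, and in particular to satisfy no relation. Dabrowski
\cite[Lemma 37]{Dab14} excluded convergent power series relations. Mai,
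Speicher and Weber \cite{MSW} showed that algebraic freeness need not be
assumed beforehand, and Mai, Speicher and Yin \cite{MSY} treated rational
functions.

Over a subalgebra $B$, the model is a $B$-valued semicircular family
\cite{Sp98,S99}. Shlyakhtenko \cite{Shl00} defined conjugate variables relative
to its covariance $\eta$; see \cite{Lee} for recent regularity results. The
model now has relations of its own. For $\eta=\mathrm{id}_B$, say, it commutes
with $B$. The question is whether variables with conjugate variables can have
any others.

Dabrowski \cite{Dab15} made this question precise. His analytic functions
relative to $\eta$ are power series with coefficients in normal Haagerup tensor
products, taken modulo the coefficients which vanish on free semicircular
families. They can be evaluated at $\eta$-variables, the families which satisfy
the linear relations of the model. He first proves that the extended and weak-*
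module Haagerup powers of a finite von Neumann algebra coincide
\cite[Th 15]{Dab15}. From this he deduces a factorization of the coefficients
\cite[Th 29]{Dab15}, on which evaluation rests. His final theorem
\cite[Th 44]{Dab15} says that evaluation at an $\eta$-variable with conjugate
variables is one-to-one. The proof goes through matricially normed duals,
shuffle maps, a calculus of iterated difference quotients, an induction on
their order, and analytic continuation from $X$ to $0$.

We prove this injectivity (Theorem \ref{Main}) without those tools. We write
$f(X)=uGv$, where $G$ is the resolvent of a matrix $L$ linear in $X$, and $u,v$
are a row and a column over $B$. Let $q$ be the least projection over $B$ with
$qGv=Gv$. The relation $f(X)=0$ says that $uq=0$. One integration by parts
shows that $qv=v$ and that $q$ is invariant under $L$ modulo the relations of
the model. All terms of $f$ then vanish together. The factorization (Theorem
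\ref{Factor}) comes from an inequality, Lemma \ref{Dom}, which shows that a
Hilbert space factorization only meets normal vectors. The same inequality
gives a short proof of \cite[Th 15]{Dab15} (Theorem \ref{Module}). Our proofs
use the definitions of \cite{Dab15} but none of its results.

One correction is needed. The first sentence of \cite[Th 44]{Dab15}, from which
injectivity is deduced there, concerns the universal algebra before the
quotient. It says that every relation of a family with conjugate variables
becomes zero in the quotient. This is false, even for a semicircular variable
(Examples \ref{Ex1} and \ref{Ex2}). It is true for $\eta$-variables on the
subalgebra $B_{\sigma eh}$, and in general constant terms are the only
obstruction (Proposition \ref{Univ}). The injectivity statement needs no
change.

Several ideas are borrowed. Lemma \ref{Closable} is the closability argument of
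\cite{Vo5}, applied to relations as in \cite{Dab14,MSW,Dab15}. Writing a series
as a resolvent coefficient goes back to Sch\"utzenberger \cite{Sch}; see
\cite{AMS} for analytic functions. The invariant subspace between $v$ and
$\ker u$ is familiar from Kalman's decomposition in systems theory. Closest in
spirit to our argument is \cite{MSY}, where conjugate variables force a zero
block in a finite linear matrix with a kernel. The use of normal parts comes
from Magajna \cite{M05}, see also \cite{DKP}. The operators $\eta_{\bullet l}$
of section 2.2 and the approximation by bounded elements in section 2.1 have
counterparts in \cite[Lemma 30, Prop 4]{Dab15}.

The paper has three sections. Section 1 collects standard facts on Haagerup
tensor products and proves the inequality. Section 2.1 applies it to module
products, and is not needed afterwards. Section 2.2 applies it to covariance
maps. Section 3.1 defines evaluation and the resolvent, section 3.2 proves the
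main theorem, and section 3.3 discusses the universal algebra.

\section{Preliminaries}

The von Neumann algebras $B,D,M,N$ carry faithful normal tracial states $\tau$,
inclusions preserve unit and trace, and $E_B$ is the trace preserving
conditional expectation. We put $H=L^2(B)$ and write $\rho(c)$ for right
multiplication by $c$. Thus $B'=\rho(B)$ and $\rho(c)^*\rho(c)=\rho(cc^*)$.

For an operator space $V$ and a set $J$, $M_J(V)$ is the space of $J\times J$
matrices whose finite submatrices are uniformly bounded, so that
$M_J(N)=N\overline{\otimes}\B(\ell^2(J))$. Rows, columns and smaller matrices
are included by adding zeros. Linear maps act on matrices entrywise.

\subsection{Haagerup tensor products}

Complete boundedness of multilinear maps refers to the Haagerup tensor product.
We use two classical results.

\begin{theorem}\label{Known}
\begin{enumerate}
\item \cite[1.2.8, 1.5.7]{BLM}, \cite[Th 5.1]{ER} A completely contractive
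multilinear map $\Phi:V_1\times\dots\times V_k\to\B(K_k,K_0)$ is a product
$\phi_1(v_1)\cdots\phi_k(v_k)$ of complete contractions
$\phi_j:V_j\to\B(K_j,K_{j-1})$. If $V_j$ is a unital $C^*$-algebra, then
$\phi_j=s^*\pi(\cdot)t$ with $\pi$ a unital representation and $s,t$
contractions. If the $V_j$ are dual spaces and $\Phi$ is separately weak-*
continuous, one can take the $\phi_j$ weak-* continuous and $\pi$ normal.
\item \cite[Lemma 5.8, Prop 5.9]{ER} For dual operator spaces, let
$V_1\otimes_{\sigma h}\dots\otimes_{\sigma h}V_k$ be the dual of the space of
separately weak-* continuous completely bounded multilinear forms. Algebraic
tensors are weak-* dense in it. Every separately weak-* continuous completely
contractive multilinear map into a dual operator space extends to a weak-*
continuous complete contraction on it.
\end{enumerate}
\end{theorem}

\subsection{Module Haagerup products and normal vectors}

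A \emph{Hilbert $C$-module} is a Hilbert space with a unital representation of
$C$, not necessarily normal. The module form of Theorem \ref{Known}(1) is well
known, and we recall its proof.

\begin{lemma}\label{CSPS}
Let $V_j$ be operator $C_{j-1}$-$C_j$-bimodules over unital $C^*$-algebras, and
let $K_0,K_k$ be Hilbert modules over $C_0,C_k$. A completely contractive
bimodule map
$\Phi:V_1\otimes_{hC_1}\dots\otimes_{hC_{k-1}}V_k\to\B(K_k,K_0)$ is a product of
completely contractive bimodule maps $\phi_j:V_j\to\B(K_j,K_{j-1})$, where
$K_j$ is a Hilbert $C_j$-module.
\end{lemma}

\begin{proof}
By associativity we may assume $k=2$. Write
$\Phi(vc\otimes w)=\phi_1(v)\pi(c)\phi_2(w)$. Compress $\pi$ to the closed span
of $\pi(C_1)\phi_2(V_2)K_2$, and then to that of $\pi(C_1)\phi_1(V_1)^*K_0$.
Both sets are now total. The operator $\phi_1(c_0vc_1)-c_0\phi_1(v)\pi(c_1)$
vanishes on the first set, so it is zero. The argument for $\phi_2$ is
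symmetric.
\end{proof}

Let $C$ be a von Neumann algebra. A vector $h$ of a Hilbert $C$-module $K$ is
\emph{normal} if the functional $c\mapsto\langle ch,h\rangle$ is normal. These
vectors form a closed submodule $K^{\mathrm n}$, on which $C$ acts normally.
For $v$ in an operator $C$-bimodule $V$ and $g\in C_+$, write
\[
v\prec g\quad\text{if}\quad \|v(g+\epsilon)^{-1/2}\|\le1
\text{ for all }\epsilon>0 .
\]
When $V$ is a $C^*$-algebra containing $C$, this means $v^*v\le g$.

\begin{lemma}\label{Dom}
Let $K,K'$ be Hilbert $C$-modules and $\phi:V\to\B(K,K')$ a contractive
bimodule map.
\begin{enumerate}
\item If $v\prec g$, then $\|\phi(v)h\|^2\le\langle gh,h\rangle$ for all $h\in K$.
\item If there is a normal positive map $\theta$ on $C$ with
$cv\prec\theta(c^*c)$ for all $c\in C$, then $\phi(v)$ maps normal vectors to
normal vectors.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), write $\phi(v)h=\phi(v(g+\epsilon)^{-1/2})(g+\epsilon)^{1/2}h$. In case
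(2) this gives $\|c\phi(v)h\|^2\le\langle\theta(c^*c)h,h\rangle$, and a positive
functional dominated by a normal one is normal.
\end{proof}

Let $V$ be an operator bimodule over von Neumann algebras in standard form on
$H_0$ and $H_1$. Its \emph{module dual} $V^\natural$ is the space of completely
bounded bimodule maps $V\to\B(H_1,H_0)$. It is a bimodule over the commutants.
If $V$ is a dual space, the weak-* continuous maps form the \emph{module
predual} $V_\natural$. The next result, due to Magajna, is used only in section
2.1.

\begin{theorem}\label{Mag}
\begin{enumerate}
\item \cite{M97}, \cite[Th 3.7]{M05} Module preduals, and module Haagerup
products of normal operator bimodules, are normal operator bimodules. For a
normal dual operator bimodule, $(V_\natural)^\natural=V$.
\item \cite[Th 3.2]{M05} For normal operator bimodules $V,W$, the bimodule
$V^\natural\otimes_{ehC'}W^\natural$ is, completely isometrically, the space of
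those $\Omega\in(V\otimes_{hC}W)^\natural$ for which all the maps
$c\mapsto\Omega(v\otimes cw)$ are weak-* continuous on $C$.
\end{enumerate}
\end{theorem}

\subsection{Coefficient spaces and pencils}

Fix a set $I$. Put $\F_0=B$ and, with $k$ copies of $\ell^\infty(I)^*$,
\[
\F_k=B\otimes_{\sigma h}\ell^\infty(I)^*\otimes_{\sigma h}B\otimes_{\sigma h}
\dots\otimes_{\sigma h}\ell^\infty(I)^*\otimes_{\sigma h}B .
\]
Let $x_i\in\ell^\infty(I)^*$ be evaluation at $i$. The \emph{monomials}
$b_0x_{i_1}b_1\cdots x_{i_k}b_k$, written without tensor signs, span a weak-*
dense subspace of $\F_k$.

Let $K$ be a normal Hilbert $B$-module and $Z\in\ell^\infty(I,\B(K))$. Then
$x_i\mapsto Z_i$ extends to a weak-* continuous map on $\ell^\infty(I)^*$ of
completely bounded norm $\|Z\|=\sup_i\|Z_i\|$. By Theorem \ref{Known}(2),
substituting such a family $Z^j$ in the $j$-th place defines a weak-*
continuous map
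\[
\F_k\ni P\mapsto P[Z^1,\dots,Z^k]\in\B(K)
\]
of completely bounded norm at most $\|Z^1\|\cdots\|Z^k\|$. It is written
$P\#(Z^1,\dots,Z^k)$ in \cite{Dab15}.

An identity which is linear and weak-* continuous in $P$ need only be checked
on monomials, and we use this without comment. For instance, let
$\A=\ell^\infty(I,\B(H))$, with $B'$ embedded as constant families. Taking
$K=H^r$ for all $r$, we see that $P[\cdot,\dots,\cdot]$ is a $B'$-bimodule map
$\A\otimes_{hB'}\dots\otimes_{hB'}\A\to\B(H)$ of completely bounded norm at most
$\|P\|$. For $k=1$ there is a converse, due to Effros and Kishimoto \cite{EK}
when $|I|=1$.

\begin{lemma}\label{EKlemma}
The map $d\mapsto d[\cdot]$ is a complete isometry of $\F_1$ onto $\A^\natural$.
\end{lemma}

\begin{proof}
It is completely contractive. A finitely generated normal Hilbert $B$-module
embeds in some $H^r$ with $r$ finite. So by Theorem \ref{Known}(1), every
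contraction $\omega\in M_n((\F_1)_*)$ has the form $\omega(d)=s^*d[T]t$, with
contractions $T\in M_r(\A)$ and $s,t:\C^n\to H^r$. This gives injectivity.

Given $\phi\in\A^\natural$, set $\langle d,\omega\rangle=s^*\phi(T)t$. If
$\omega=0$, then $pTq=0$, where $p,q\in M_r(B')$ project onto the closed spans
of $Bs\C^n$ and $Bt\C^n$. In that case $s^*\phi(T)t=s^*\phi(pTq)t=0$. Taking
direct sums, we conclude that $d$ is a well defined linear form on $(\F_1)_*$.
The formula shows that $d[\cdot]=\phi$ and that $\phi\mapsto d$ is completely
contractive.
\end{proof}

A \emph{pencil} is a matrix $L\in M_J(\F_1)$. It satisfies
$\|L[Z]\|\le\|L\|\|Z\|$. For $p,q\in M_J(B)$ there is a pencil $pLq$ with
$(pLq)[Z]=pL[Z]q$ for all $Z$: in each entry, take a weak-* cluster point of
the bounded net of finite partial sums.

A \emph{chain} is a sequence of pencils $d_1,\dots,d_k$ in which $d_1$ is a row
and $d_k$ a column. Chains are the usual representatives of the elements of
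$\F_1\otimes_{ehB}\dots\otimes_{ehB}\F_1$. By taking direct sums, one sees that
the expressions $d_1[Z^1]\cdots d_k[Z^k]$ are stable under linear combinations.

\section{Weak-* Haagerup products}

\subsection{Automatic normality for $D$-modules}

Let $D\subset M$, and consider the module preduals
\[
U=({}_MM_D)_\natural,\qquad V=({}_DM_D)_\natural,\qquad W=({}_DM_M)_\natural .
\]
Put $W_0=W$ and $W_{k+1}=V\otimes_{hD'}W_k$. The weak-* Haagerup power of
\cite{Dab15} is by definition
$M^{\otimes_{w^*hD}(k+2)}=(U\otimes_{hD'}W_k)^\natural$.

\begin{theorem}[{\cite[Th 15]{Dab15}}]\label{Module}
For $k\ge0$, the canonical map
$M^{\otimes_{ehD}(k+2)}\to M^{\otimes_{w^*hD}(k+2)}$ is a completely isometric
isomorphism of $M$-bimodules.
\end{theorem}

The weak-* topology on the left is defined as the induced one, so the map is
also a weak-* homeomorphism.

\begin{proof}
Let $K,K'$ be Hilbert $D'$-modules.

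\emph{Step 1. If $\psi:W\to\B(L^2(M),K)$ is a contractive bimodule map, then
all vectors $\psi(w)h$ are normal.} Evaluation at $1$ identifies $W$ with the
left $D$-linear operators $L^2(M)\to L^2(D)$. The orthogonal projection $e\in W$
satisfies $\rho(d)e=e\rho(d)$ for $d\in D$. Hence
$\|\rho(d)\psi(e)h\|\le\|hd\|_2$, and $\psi(e)h$ is normal. For general $w$,
put $\zeta=w^*1\in L^2(M)$ and take projections $p_n\uparrow1$ in $M$ with
$\zeta p_n\in M$. Then $w\rho(p_n)=e\rho(\zeta p_n)^*$, so
$\psi(w)h=\lim_n\psi(e)\rho(\zeta p_n)^*h$ is normal.

\emph{Step 2. If $\phi:V\to\B(K,K')$ is a contractive bimodule map, then every
$\phi(z)$ maps normal vectors to normal vectors.} A map $z\in V$ is determined
by the element $a\in L^1(M)$ with $\langle z(m)1,1\rangle=\tau(ma)$. Write
$z=[a]$. Then $\rho(d)[a]\rho(d_1)=[d_1ad]$ for $d,d_1\in D$.

If $\xi\in L^2(M)$ and $E_D(\xi\xi^*)$ is bounded, the operator
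$R_\xi:d\mapsto d\xi$ on $L^2(D)$ has norm $\|E_D(\xi\xi^*)\|^{1/2}$. For two
such vectors, $[\xi\zeta^*]=R_\zeta^*(\cdot)R_\xi$. Replacing $\xi$ by
$(E_D(\xi\xi^*)+\epsilon)^{-1/2}\xi$, we obtain
\begin{equation}\label{dom1}
[\xi\zeta^*]\prec\rho(E_D(\xi\xi^*))\qquad\text{whenever }E_D(\zeta\zeta^*)\le1 .
\end{equation}
For $a\in M$, the case $\zeta=1$ gives $\rho(d)[a]\prec\rho(E_D(add^*a^*))$. So
Lemma \ref{Dom}(2) proves the claim for $z=[a]$.

A general $z$ has the form $s^*\pi(\cdot)t$ with $\pi$ normal. After
compressing twice as in Lemma \ref{CSPS}, the operators $s,t$ are $D$-linear.
By polarization we may assume $s=t$ and $\|t\|\le1$. Then $z=[a]$ with $a\ge0$
and $E_D(a)\le1$. Put $p_n=1_{[0,n]}(a)$. By \eqref{dom1} with
$\xi=a^{1/2}p_n^\perp$ and $\zeta=a^{1/2}$, and by Lemma \ref{Dom}(1),
\[
\|\phi([a])h-\phi([ap_n])h\|^2\le\langle\rho(E_D(ap_n^\perp))h,h\rangle .
\]
This tends to $0$ if $h$ is normal. Since $ap_n\in M$, the claim follows.

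\emph{Step 3.} Let $Y$ be $U$ or $V$, and let
$\Omega\in(Y\otimes_{hD'}W_k)^\natural$ be a complete contraction. By Lemma
\ref{CSPS}, for $c\in D'$,
\[
\Omega(y\otimes cz_1\otimes\dots\otimes z_k\otimes w)
=\phi_0(y)\,c\,\phi_1(z_1)\cdots\phi_k(z_k)\psi(w).
\]
By Steps 1 and 2, $c$ acts here only on normal vectors, so this is weak-*
continuous in $c$. Theorem \ref{Mag} now gives
$(Y\otimes_{hD'}W_k)^\natural=M\otimes_{ehD}W_k^\natural$. As $W_0^\natural=M$,
induction on $k$ completes the proof.
\end{proof}

\subsection{Factorization relative to a covariance map}

Let $\eta=(\eta_{il})_{i,l\in I}$ be a normal $\tau$-symmetric covariance map
on $B$, with $\sup_i\|\eta_{ii}(1)\|<\infty$ as in \cite{Dab15}. By \cite{S99},
an $\eta$-semicircular family $S=(S_i)_{i\in I}$ is a bounded self-adjoint
family in a tracial extension of $B$, with $E_B(S_i)=0$ and
$E_B(S_ibS_l)=\eta_{il}(b)$. Given $N\supset B$, we fix such families
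$S,S^1,S^2,\dots$, free from each other and from $N$ over $B$, in a tracial
algebra $\widetilde N\supset N$.

\begin{definition}
Let $\N_k\subset\F_k$ be the kernel of $P\mapsto P[S^1,\dots,S^k]$. The
\emph{weak-* Haagerup power relative to $\eta$} is $\F_k^\eta=\F_k/\N_k$, with
the quotient norm $\|\cdot\|_\eta$. We identify the class of $P$ with
$P[S^1,\dots,S^k]$. In particular $\F_0^\eta=B$.
\end{definition}

This is the strict power of \cite[Def 25]{Dab15}, a priori the larger of the
two weak-* powers defined there.

\begin{theorem}\label{Factor}
For $k\ge1$ and $P\in\F_k$, there is a chain with
$\|d_1\|\cdots\|d_k\|\le\|P\|$ and
\[
P[S^1,\dots,S^k]=d_1[S^1]\cdots d_k[S^k].
\]
\end{theorem}

\begin{proof}
Assume $\|P\|=1$. By Lemma \ref{CSPS},
$P[T^1,\dots,T^k]=\phi_1(T^1)\cdots\phi_k(T^k)$ for $T^j\in\A$, through Hilbert
$B'$-modules $K_j$ with $K_0=K_k=H$. Choose $B'$-linear partial isometries
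$t_j:K_j\to H\otimes\ell^2(J)$ with initial space $K_j^{\mathrm n}$, and put
$t_0=t_k=1_H$. By Lemma \ref{EKlemma}, $t_{j-1}\phi_j(\cdot)t_j^*=d_j[\cdot]$
for a chain with $\|d_j\|\le1$.

For $b,c\in B$ we have
\[
\|\eta_{il}(b)c\|_2^2=\|E_B(S_ibS_lc)\|_2^2\le\|S\|^2\|bS_lc\|_2^2
=\|S\|^2\,\tau(b\,\eta_{ll}(cc^*)\,b^*).
\]
So $\eta_{\bullet l}=(\eta_{il})_{i\in I}$ belongs to $\A$, and
$\rho(c)\eta_{\bullet l}\prec\|S\|^2\rho(\eta_{ll}(cc^*))$. Take
$T^j=\rho(c_j)\eta_{\bullet l_j}$ with $c_j\in B$ and $l_j\in I$. By Lemma
\ref{Dom}(2), each $\phi_j(T^j)$ maps normal vectors to normal vectors. All
vectors of $K_k$ are normal, so inserting the projections $t_j^*t_j$ changes
nothing:
\begin{equation}\label{agree}
P[T^1,\dots,T^k]=d_1[T^1]\cdots d_k[T^k].
\end{equation}

Let $c\in B$ and $w=c\,S^k_{l_k}c_k\cdots S^1_{l_1}c_1$. Then
\begin{equation}\label{pairing}
\tau(P[S^1,\dots,S^k]\,w)=\langle P[T^1,\dots,T^k]\,c,1\rangle_H .
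\end{equation}
For a monomial this follows from freeness, by taking the expectation of the
innermost pair $S^k_i(\cdot)S^k_l$ and working outwards. The same formula holds
for a chain in place of $P$, by weak-* continuity in each entry and summation.
By \eqref{agree}, the two sides of the asserted identity therefore have the
same trace against every $w$. Both lie in the $L^2$-closed span of the $w^*$,
so they are equal.
\end{proof}

\section{Analytic functions relative to a covariance map}

\subsection{Definition, evaluation and linearization}

\begin{definition}
A \emph{universal series} of radius $R$ is a sequence $P=(P_k)_{k\ge0}$ with
$P_k\in\F_k$ and $\sup_kR^k\|P_k\|<\infty$. For $\|Z\|<R$ we put
$P(Z)=\sum_kP_k[Z,\dots,Z]$. An \emph{analytic function relative to $\eta$} of
radius $R$ is a sequence $f=(f_k)_{k\ge0}$ with $f_k\in\F_k^\eta$ and
$\sup_kR^k\|f_k\|_\eta<\infty$. A family $Z\in\ell^\infty(I,\widetilde N)$ is an
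\emph{$\eta$-variable} if $d[Z]=0$ for all $d\in\N_1$.
\end{definition}

The families $S,S^1,S^2,\dots$ are $\eta$-variables, since they have the same
distribution over $B$.

Let us compare with \cite{Dab15}, which uses a list of covariances $\eta_\nu$
on sets $I_\nu$, $1\le\nu\le n$. We view the list as one block diagonal
covariance on $I=\bigsqcup I_\nu$. Then $\F_k$ is a direct sum over the words
$m$ of length $k$ in $n$ letters. Distinct words have orthogonal images by
\eqref{pairing}, so $\N_k$ and $\F_k^\eta$ split accordingly. In particular,
$X=(X_1,\dots,X_n)$ is an $\eta$-variable exactly when
$X_\nu\in\eta_\nu'\cap\ell^\infty(I_\nu,N)$ for all $\nu$.

The algebras $B_{\sigma h}\langle X:I,R,B\rangle$ and
$B\langle X:\eta,R,B\rangle$ are the bimodule $\ell^1$ sums of these summands
of the $\F_k$ and of the $\F_k^\eta$ respectively. That is, finite sums
$\sum f_m$ are completed for the norm $\sup\|\sum R^{|m|}u_m(f_m)\|$, where the
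$u_m$ are completely contractive $B$-bimodule maps into a common normal
operator bimodule. Truncations are contractive, so an element is determined by
its components. Taking for $u_m$ the inclusion if $|m|=k$, and $0$ otherwise,
gives $R^k\|f_k\|\le\|f\|$. Hence these two algebras are contained in our two
classes. The subalgebra $B_{\sigma eh}\langle X:I,R,B\rangle$ of the first is
built in the same way from chains.

For $c\in M_J(\widetilde N)$, let $\supp_B(c)\in M_J(B)$ be the support
projection of $E_B(cc^*)$. Since $E_B$ is faithful,
\begin{equation}\label{supp}
bc=0\iff b\,\supp_B(c)=0\qquad(b\in M_J(B)).
\end{equation}
In particular $\supp_B(c)\,c=c$.

\begin{lemma}\label{Subst}
Let $S'$ be one of $S,S^1,S^2,\dots$, and let $B\subset M\subset\widetilde N$
with $M$ free from $S'$ over $B$. Let $a,c\in M_J(M)$ and let $L$ be a pencil.
If $aL[S']c=0$, then $aL[Z]\supp_B(c)=0$ for every $\eta$-variable $Z$.
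\end{lemma}

\begin{proof}
Let $E$ be the expectation onto $W^*(B,S')$. By freeness,
$E(ywz)=E_B(y)wE_B(z)$ for $y,z\in M$ and $w\in W^*(B,S')$ with $E_B(w)=0$.
Applying $E$ to $a^*aL[S']cc^*=0$ thus gives $E_B(a^*a)L[S']E_B(cc^*)=0$. So
$pL[S']q=0$, where $p=\supp_B(a^*)$ and $q=\supp_B(c)$. This says that $pLq$
has entries in $\N_1$. Hence $pL[Z]q=0$, and it remains to note that $a=ap$.
\end{proof}

\begin{proposition}\label{Eval}
Let $f$ be an analytic function relative to $\eta$ of radius $R$, and let
$X\in\ell^\infty(I,N)$ be an $\eta$-variable with $\|X\|<R$.
\begin{enumerate}
\item Write $f_k=d_1[S^1]\cdots d_k[S^k]$ for a chain. Then
$f_k(X)=d_1[X]\cdots d_k[X]$ does not depend on the chain, and
$f(X)=f_0+\sum_{k\ge1}f_k(X)$ converges in norm.
\item There are a pencil $L$ with $\|L[X]\|<1$, and a bounded row $u$ and
column $v$ over $B$, such that
\[
f(X)=u(1-L[X])^{-1}v,\qquad f_k=uL[S^1]\cdots L[S^k]v\quad(k\ge0).
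\]
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Suppose $d_1[S^1]\cdots d_k[S^k]=0$. Lemma \ref{Subst}, with $S'=S^j$ and
$M=W^*(N,S^{j+1},\dots,S^k)$, lets us replace $S^j$ by $X$ for $j=1,\dots,k$ in
turn. By linearity $f_k(X)$ is well defined. Theorem \ref{Factor} gives
$\|f_k(X)\|\le\|f_k\|_\eta\|X\|^k$.

(2) Fix $\|X\|<r<R$ and put $\lambda_k=(2r^k\|f_k\|_\eta)^{1/2}$, so that
$\sum\lambda_k^2<\infty$. For $k\ge1$, Theorem \ref{Factor} gives
$f_k=\lambda_k^2\,d_1[S^1]\cdots d_k[S^k]$ with $\|d_j\|\le1/r$. Set
\[
u_k=(\lambda_k,0,\dots,0),\qquad
L_k=\begin{pmatrix}0&d_1&&\\&\ddots&\ddots&\\&&0&d_k\\&&&0\end{pmatrix},\qquad
v_k=(0,\dots,0,\lambda_k)^{T}.
\]
Then $u_kL_k[Z^1]\cdots L_k[Z^j]v_k$ equals $\lambda_k^2d_1[Z^1]\cdots d_k[Z^k]$
if $j=k$, and $0$ otherwise. Put also $u_0=f_0$, $L_0=0$ and $v_0=1$. Take
$L=\bigoplus L_k$, $u=(u_k)$ and $v=(v_k)$.
\end{proof}

On $B\langle X:\eta,R,B\rangle$, the map $f\mapsto f(X)$ is the evaluation
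$ev_X$ of \cite[\S3.2]{Dab15}, since both are continuous and are given by the
same formula on chains.

\subsection{Conjugate variables and analytic relations}

From now on $X\in\ell^\infty(I,N)$ is self-adjoint and $N=W^*(B,X)$.
Self-adjointness is the convention of \cite{Shl00}. It is implicit in
\cite[\S3.3]{Dab15}, which uses the weak-* density of polynomials in $N$. Put
\[
\widehat X_i=\begin{pmatrix}X_i&S_i\\0&X_i\end{pmatrix},\qquad\text{so that}\qquad
Q(\widehat X)=\begin{pmatrix}Q(X)&\partial Q\\0&Q(X)\end{pmatrix}
\]
for a polynomial $Q$, that is, a finite sum of monomials. Here $\partial Q$ is
the sum of the terms obtained from $Q(X)$ by replacing one letter $X_i$ by
$S_i$.

\begin{definition}
Elements $\xi_l\in L^1(N)$, $l\in I$, are \emph{conjugate variables for $X$
relative to $\eta$} if $\tau(Q(X)\xi_l)=\tau(S_l\,\partial Q)$ for all $l$ and
all polynomials $Q$.
\end{definition}

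For a list of covariances only the block of $l$ contributes to the right hand
side, so this is the identity of \cite[Def 41]{Dab15}.

Let $\G\subset M_2(\widetilde N)$ be the weak-* closure of the algebra of all
$Q(\widehat X)$. It is again an algebra, and it contains $d[\widehat X]$ for
every $d\in\F_1$.

\begin{lemma}\label{Closable}
If $X$ has conjugate variables, an element of $\G$ with zero diagonal is zero.
\end{lemma}

\begin{proof}
By weak-* continuity, every element of $\G$ has the form
$\left(\begin{smallmatrix}y&y'\\0&y\end{smallmatrix}\right)$, with $y'$ in the
$L^2$-closed span of the $NS_lN$ and $\tau(y\xi_l)=\tau(S_ly')$. Suppose $y=0$.
Multiplying by $Q_1(\widehat X)$ on the left and by $Q_2(\widehat X)$ on the
right, we get $\tau(S_lQ_1(X)y'Q_2(X))=0$ for all polynomials $Q_1,Q_2$. So
$y'$ is orthogonal to every $NS_lN$, and $y'=0$.
\end{proof}

\begin{theorem}\label{Main}
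Let $X$ be a self-adjoint $\eta$-variable with conjugate variables relative to
$\eta$, and let $\|X\|<R$. If $f$ is an analytic function relative to $\eta$ of
radius $R$ and $f(X)=0$, then $f=0$.

In particular, $ev_X$ is one-to-one on $B\langle X_1,\dots,X_n:\eta,R,B\rangle$.
On the algebra $B_{\sigma eh}\langle X_1,\dots,X_n:I,R,B\rangle$, evaluation at
$X$ and the quotient map have the same kernel.
\end{theorem}

\begin{proof}
Take $u,L,v$ from Proposition \ref{Eval}, and put $G=(1-L[X])^{-1}$ and
$q=\supp_B(Gv)$. Since $uGv=0$, \eqref{supp} gives
\[
uq=0,\qquad q^\perp Gv=0 .
\]
The Banach algebra $M_J(\G)$ contains $M_J(B)$ and the triangular matrix
$L[\widehat X]$, whose spectral radius is less than $1$. It therefore contains
\[
q^\perp(1-L[\widehat X])^{-1}v=
\begin{pmatrix}q^\perp Gv&q^\perp GL[S]Gv\\0&q^\perp Gv\end{pmatrix}.
\]
Lemma \ref{Closable}, applied to each entry, gives $q^\perp GL[S]Gv=0$. By
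Lemma \ref{Subst},
\begin{equation}\label{key}
q^\perp G\,L[Z]\,q=0\qquad\text{for every $\eta$-variable }Z.
\end{equation}

Take $Z=X$. As $GL[X]=G-1$, we get $q^\perp Gq=0$, that is,
$q^\perp G=q^\perp Gq^\perp$. This compression is injective on the range of
$q^\perp$, because $G+G^*=G^*(2-L[X]-L[X]^*)G$ is positive and invertible. We
may therefore cancel $G$ in $q^\perp Gv=0$ and in \eqref{key}:
\[
v=qv,\qquad L[Z]q=qL[Z]q .
\]
Taking $Z=S^k,\dots,S^1$, we conclude that for every $k\ge0$
\[
f_k=uL[S^1]\cdots L[S^k]v=uq\,L[S^1]\cdots L[S^k]v=0 .
\]
For the last assertion, note that a series $P$ of chains and its image $f$
satisfy $P(X)=f(X)$, by the definition of $f(X)$.
\end{proof}

\subsection{Relations in the universal algebra}

The first sentence of \cite[Th 44]{Dab15} asserts that if $X$ has conjugate
variables, then every $P\in B_{\sigma h}\langle X:I,R,B\rangle$ with $P(X)=0$
has image $0$ in $B\langle X:\eta,R,B\rangle$. This would force $P_0=0$. The
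two examples below show that in Theorem \ref{Main} one can neither drop the
hypothesis that $X$ is an $\eta$-variable, nor replace $B_{\sigma eh}$ by
$B_{\sigma h}$. In both, $|I|=1$ and $s$ is an $\eta$-semicircular variable,
which is its own conjugate variable \cite[Prop 3.10]{Shl00}.

\begin{example}\label{Ex1}
Let $B=M_2(\C)$ and $\eta=\mathrm{id}_B$, so that $s$ commutes with $B$. Take
$b=b^*$ and $c$ in $B$ with $bc\ne cb$, and put $X=s+b$. The identity defining
conjugate variables is unchanged by translation by $b$, so $X$ has conjugate
variable $s$. The polynomial $P=(x-b)c-c(x-b)$ vanishes at $X$, but
$P_0=cb-bc\ne0$.
\end{example}

\begin{example}\label{Ex2}
Let $B$ be generated by a Haar unitary $z$, let $\eta=\tau$, and let $X=s$,
which is an $\eta$-variable. Let $P_2\in\F_2$ be a weak-* cluster point of the
bounded sequence of monomials $z^jx^2z^{-j}$. By freeness, the elements
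$z^j(s^2-1)z^{-j}$ are orthonormal in $L^2$, so they tend weakly to $0$. Hence
$P_2[s,s]=1$. The series $P=P_2-1$ vanishes at $X$, but $P_0=-1$.
\end{example}

The step which fails in \cite{Dab15} is the Taylor expansion in the direction
$X$. The derivatives are only known to vanish on free semicircular families,
and an element of $\N_k$ need not vanish at $(X,\dots,X)$. This happens for
$xc-cx\in\N_1$ in the first example and for $P_2\in\N_2$ in the second. A
variant of the degree reduction of \cite{MSW} shows that every failure is
detected by a constant term.

\begin{proposition}\label{Univ}
Let $X$ be a self-adjoint family, not necessarily an $\eta$-variable, with
conjugate variables and $\|X\|<R$. Let $\J$ be the set of universal series of
radius $R$ vanishing at $X$. Then $P_k\in\N_k$ for all $P\in\J$ and all $k$ if
and only if $P_0=0$ for all $P\in\J$.
\end{proposition}

\begin{proof}
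Necessity is clear, as $\N_0=0$. For the converse, fix $y\in N$, $c\in B$ and
$l\in I$. Define two maps on monomials, both zero on constants, by
\[
\Delta Q=\sum_{Q=Q'x_iQ''}Q'\,E_B(S_iQ''(X)yS_l),\qquad
\Lambda(bx_iQ'')=E_B(S_lcbS_i)\,Q'' .
\]
The sum has one term for each letter of $Q$. By Theorem \ref{Known}(2), the
component $\F_k\to\F_j$ of $\Delta$, for $j<k$, extends weak-* continuously
with norm at most $\|S\|^2\|y\|\|X\|^{k-j-1}$. So does
$\Lambda:\F_k\to\F_{k-1}$, with norm at most $\|S\|^2\|c\|$. Hence both maps act
on universal series of radius $R$.

Let $P\in\J$. The series $P(\widehat X)$ converges in norm in $\G$, so its
corner $\partial P$ vanishes by Lemma \ref{Closable}. Thus
$(\Delta P)(X)=E_N(\partial P\,yS_l)=0$, and by hypothesis $\Delta P$ has zero
constant term. That term is $E_B(wyS_l)$, where
$w=\sum_{k\ge1}P_k[S,X,\dots,X]$. Since $w$ lies in the $L^2$-closed span of
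the $BS_iN$, and $y,l$ are arbitrary, we get $w=0$. Therefore
$(\Lambda P)(X)=E_N(S_lcw)=0$, so $\J$ is stable under all the maps $\Lambda$.
Applying $k$ of them and taking the constant term gives
\[
E_B\bigl(S^k_{l_k}c_k\cdots S^1_{l_1}c_1\,P_k[S^1,\dots,S^k]\bigr)=0
\]
for all $c_j\in B$ and $l_j\in I$. This means $P_k\in\N_k$.
\end{proof}

\end{document}
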